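\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{parskip}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\zo}{\{0,1\}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\Accept}{\mathsf{Accept}}
\newcommand{\Reject}{\mathsf{Reject}}
\newcommand{\Abstain}{\mathsf{Abstain}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title{Short Proofs for Distribution-Robust Property Testing}
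\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Ferreira Pinto Jr., Harms, and Servedio recently introduced distribution-robust property
testing. They gave constant-query testers for conjunctions, decision lists, and unions of
intervals, and a $2^{\Omega(n^{1/4})}$ lower bound for non-adaptive monotonicity testing.

We give short, self-contained proofs of these results. The simpler arguments also give better
bounds. In particular, the monotonicity lower bound becomes $2^{\Omega(\sqrt n)}$, which is
optimal up to a logarithmic factor in the exponent.
\end{abstract}

\section{Introduction}

A property tester designed for one distribution can be confidently wrong when its samples come
from another. Chen, Ferreira Pinto Jr., Harms, and Servedio \cite{CFHS26}, inspired by testable
learning \cite{RV23}, proposed a model that forbids this. On an unexpected distribution the tester
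may decline to answer, but it may not answer incorrectly. For some properties this guarantee is
nearly free, and for others it is very expensive.

\begin{example}
Suppose we test whether $f\colon\zo^n\to\zo$ is monotone, and our samples look uniform. They could
still come from a distribution concentrated on a tiny set of pairs that violate monotonicity. One
safeguard is brute force: for each sample, query every comparable point in the middle layers of
the cube. This costs $2^{\wt O(\sqrt n)}$ queries. We will see that no non-adaptive tester does
substantially better.
\end{example}

\subsection{Distribution-Robust Testing}

\begin{definition}[Distribution-Robust Testing \cite{CFHS26}]
Let $\bbP$ be a class of Boolean functions and $\cD^*$ a known distribution on their domain. A
\emph{$\cD^*$-robust tester} for $\bbP$ gets $\eps>0$, query access to a function $f$, and labeled
samples $(x,f(x))$ from an unknown distribution $\cD$. It outputs $\Accept$, $\Reject$, or
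$\Abstain$, and with probability at least $3/4$ all of the following hold.
\begin{enumerate}
\item \textbf{Completeness.} If $f\in\bbP$, the output is not $\Reject$.
\item \textbf{Soundness.} If $\dist_\cD(f,g):=\Pr_{x\sim\cD}[f(x)\ne g(x)]>\eps$ for every
$g\in\bbP$, the output is not $\Accept$.
\item \textbf{Assertiveness.} If $\cD=\cD^*$, the output is not $\Abstain$.
\end{enumerate}
The tester is \emph{non-adaptive} if it chooses all its queries at once, after seeing its labeled
samples.
\end{definition}

\subsection{Results}

There are two main results in \cite{CFHS26}: the constant-query testers announced in its abstract,
and the lower bound for monotonicity, which has the longest proof. We reprove both at full
strength; see Table~\ref{table}. We know of no other proofs of them. We use no result of
\cite{CFHS26} and no earlier tester as a black box, only standard tail bounds and elementary
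Fourier identities.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ll|l|l}
 & & \textbf{\cite{CFHS26}} & \textbf{This paper}\\ \hline
Conjunctions, 1-decision lists & Adaptive & $\wt O(1/\eps)$ (Theorem 1.8) & $\wt O(1/\eps)$\\
Conjunctions & Non-adaptive & $\wt O(1/\eps^2)$ (Theorem 1.9) & $\wt O(1/\eps^2)$\\
1-decision lists & Non-adaptive & $2^{\wt O(1/\eps)}$ & $\wt O(1/\eps^2)$\\
Unions of $k$ intervals & Non-adaptive & $O(1/\eps^4)$ (Theorem 1.10) & $O(1/\eps^3)$\\ \hline
Monotonicity, constant $\eps$ & Non-adaptive & $2^{\Omega(n^{1/4})}$ (Theorem 1.12) &
$2^{\Omega(\sqrt n)}$
\end{tabular}
\caption{Total number of samples and queries. Only upper bounds independent of $n$ and $k$ are
listed.}
\label{table}
\end{table}

\subsection{Techniques and Theorem Statements}

\subsubsection{Constant-Query Testers}

Write $\cU$ for the uniform distribution on $\zo^n$.

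\begin{theorem}\label{thm:juntas}
Conjunctions and 1-decision lists over $\zo^n$ each have $\cU$-robust testers that use
$O(1/\eps)$ samples and either $\wt O(1/\eps)$ adaptive queries or $\wt O(1/\eps^2)$ non-adaptive
queries.
\end{theorem}

\begin{theorem}\label{thm:intervals}
For every distribution $\cD^*$ on $[0,1]$, unions of $k$ intervals have a non-adaptive
$\cD^*$-robust tester that uses $O(1/\eps)$ samples and $O(1/\eps^3)$ queries.
\end{theorem}

Both testers build a hypothesis and compare it with $f$ under $\cD$ and under $\cD^*$. This plan is
from \cite{CFHS26}, where it extends testing by learning \cite{GGR98}. What we simplify is the
hypothesis.

For Theorem~\ref{thm:juntas}, \cite{CFHS26} combines Bshouty's junta approximation procedures with
his distribution-free testers, and uses a second algorithm for the non-adaptive case. We use one
two-step procedure throughout. Its hypothesis belongs to the class by construction, so it needs no
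further testing. The ingredients are known: implicit learning is due to \cite{DLM07}, and reading
a hidden variable through a tested, self-corrected restriction is used in \cite{Bsh20}.

For Theorem~\ref{thm:intervals}, \cite{CFHS26} extends the noise sensitivity analysis of
\cite{BBBY12}. We round to a grid and count intervals. Coarse grids appear earlier in
\cite{KR00,CGGKW17}, and the step that discards light intervals is from \cite{BBBY12}.

\subsubsection{Lower Bound for Testing Monotonicity}

\begin{theorem}\label{thm:lb}
There are absolute constants $\eps_0,c>0$ such that, for all large $n$ and all
$n^{-1/6}\le\eps\le\eps_0$, every non-adaptive $\cU$-robust monotonicity tester draws at least
$2^{c\sqrt n/\eps}$ samples or makes at least $2^{c\eps\sqrt n}$ queries.
\end{theorem}

The sharp form of the bound in \cite[Theorem 7.1]{CFHS26} has the same range of $\eps$, the same
sample bound, and query bound $2^{cn^{1/4}/\sqrt\eps}$. Theorem~\ref{thm:lb} implies it, because
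$\eps\sqrt n\ge n^{1/4}/\sqrt\eps$ when $\eps\ge n^{-1/6}$.

As in \cite{BB16,CWX17,CDLNS24}, a random DNF of Talagrand \cite{Tal96} cuts out many incomparable
cells. From \cite{CFHS26} we keep the idea of supporting $\cD$ on so many comparable pairs that the
tester never samples both ends of one, and the division of queries into near and far. We make three
changes.
\begin{enumerate}
\item Each pair chooses independently the coordinates on which its ends differ. There is no shared
set of ``action variables''. For constant $\eps$, the ends are now $\Theta(\sqrt n)$ apart instead
of $\Theta(n^{1/4})$, which accounts for the better exponent.
\item The YES function colors the cells at random. The NO function first splits each cell by
nearest planted point, and then colors at random. The coupling is then immediate, and there is no
need for ``qualifying'' terms, good edges, or intermediate algorithms.
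\item A union bound over one term at a time replaces the analysis of the DNF conditioned on the
samples.
\end{enumerate}

\subsection{Discussion and Open Problems}

Theorem~\ref{thm:lb} determines the non-adaptive complexity for small constant $\eps$ to be
$2^{\wt\Theta(\sqrt n)}$; see Remark~\ref{rem:mono} for the upper bound. It does not settle the
question of \cite{CFHS26} whether an adaptive tester can use $\mathrm{poly}(n)$ queries.

\subsection{Notation and Conventions}

We assume $\eps\le1/2$ and write $\dist_\cD(f,\bbP)=\inf_{g\in\bbP}\dist_\cD(f,g)$. Because this is
an infimum, it does not matter whether intervals are required to be closed. On the cube,
``close'' refers to $\cU$ unless stated otherwise, $|x|$ is Hamming weight, and $d(x,y)$ is Hamming
distance. A 1-decision list scans a list of literals and outputs the bit attached to the first
satisfied one, or a default bit. The constant functions count as conjunctions.

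\section{Algorithmic Technique I: Function Reconstruction}

The next definition is a variant of \cite[Definition 3.2]{CFHS26}. Let $m=\lceil10^4/\eps\rceil$.

\begin{definition}[Reconstructor]
A \emph{reconstructor} for $(\bbP,\cD^*)$ is a randomized procedure with query access to $f$. Its
first stage determines a function $g$, possibly implicitly. Its second stage receives a list of
$2m$ points and returns a bit for each. For every $f$ and every list, with probability at least
$9/10$:
\begin{enumerate}
\item[(R1)] the returned bits are the values of $g$;
\item[(R2)] $\dist_\cD(g,\bbP)\le\eps/4$ for every distribution $\cD$;
\item[(R3)] if $f\in\bbP$, then $\dist_{\cD^*}(f,g)\le\eps/8$.
\end{enumerate}
It is \emph{non-adaptive} if the list and its coins determine all its queries in both stages.
\end{definition}

\begin{lemma}\label{lem:reconstruct}
A reconstructor with $q$ queries gives a $\cD^*$-robust tester with $m$ samples and $q+m$ queries.
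If the reconstructor is non-adaptive, so is the tester.
\end{lemma}

\begin{proof}
Draw $m$ samples from $\cD$, generate $m$ points from $\cD^*$, and evaluate $f$ and $g$ on all of
them. This gives empirical estimates $\wh a$ of $a=\dist_\cD(f,g)$ and $\wh b$ of
$b=\dist_{\cD^*}(f,g)$. Output $\Accept$ if $\wh a\le\eps/2$. Otherwise output $\Reject$ if
$\wh b>\eps/4$, and $\Abstain$ if not.

The function $g$ is independent of the points. So by Chebyshev's inequality, with probability at
least $9/10-2/100$, conditions (R1)--(R3) hold and
\[
|\wh a-a|\le\max(a,\eps)/10,\qquad |\wh b-b|\le\max(b,\eps)/10 .
\]
\textbf{Completeness.} If $f\in\bbP$, then $b\le\eps/8$ by (R3), so $\wh b\le\eps/4$.

\textbf{Soundness.} If $\dist_\cD(f,\bbP)\ge\eps$, then $a\ge3\eps/4$ by (R2), so $\wh a>\eps/2$.

\textbf{Assertiveness.} If $\cD=\cD^*$, then $a=b$. If this value is at most $3\eps/8$, then
$\wh a\le\eps/2$, and otherwise $\wh b>\eps/4$.
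\end{proof}

\begin{remark}\label{rem:mono}
For monotonicity, let $\Delta=\sqrt{n\ln(16/\eps)}$. Set $g(x)=1$ if and only if $|x|>n/2+\Delta$,
or $f(z)=1$ for some $z\preceq x$ with $|z|\ge n/2-\Delta$. Then $g$ is monotone and each value
costs $n^{O(\Delta)}$ non-adaptive queries. If $f$ is monotone, then $g=f$ on the layers
$n/2\pm\Delta$, which gives (R3) by Hoeffding's inequality. For constant $\eps$ this recovers the
upper bound $2^{O(\sqrt n\log n)}$ of \cite{CFHS26}.
\end{remark}

\section{Algorithmic Technique II: Reading Hidden Variables}

We first prove what we need from the classical dictatorship test, which combines the tests of
\cite{BLR93} and \cite{Kal02}; see \cite[Section 7.1]{OD14}.

\begin{lemma}\label{lem:literal}
Given query access to $h\colon\zo^n\to\zo$, each of the following can be done with
$O(\log(1/\delta))$ non-adaptive queries and error probability $\delta$.
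\begin{enumerate}
\item \emph{Testing:} pass $h$ if it is $\frac1{1000}$-close to a literal, and fail $h$ if it is
not $\frac1{100}$-close to any literal.
\item \emph{Reading:} if $h$ is $\frac1{100}$-close to a literal on an unknown variable $i$, find
$x_i$ for a given point $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
One round of the test makes two checks. The first is that
$h(x)\oplus h(y)\oplus h(z)=h(x\oplus y\oplus z)$ for independent uniform $x,y,z$. The second is
that $h(x'),h(y'),h(z')$ are not all equal, where the triples $(x'_i,y'_i,z'_i)$ are independent
and uniform in $\zo^3\setminus\{000,111\}$. Literals always pass, and each of the seven queries is
uniform. So if $h$ is $\frac1{1000}$-close to a literal, a round fails with probability at most
$0.007$.

In terms of the Fourier coefficients of $H=(-1)^h$, the two checks fail with probabilities
\[
\frac12-\frac12\sum_S\wh H(S)^4\qquad\text{and}\qquad
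\frac14+\frac34\sum_S\Big(-\frac13\Big)^{|S|}\wh H(S)^2 .
\]
Suppose both are below $0.01$. By the first and Parseval's identity, $\wh H(S)^2>0.98$ for some
$S$. If $|S|\ne1$, the second would be at least
$\frac14-\frac34(\frac1{27}+\frac{0.02}3)>0.2$. So $|S|=1$, and $h$ is $\frac1{100}$-close to a
literal. Repeated rounds distinguish failure rate at most $0.007$ from at least $0.01$.

For reading, $h(y)\oplus h(x\oplus y)=x_i$ with probability at least $0.98$ over a uniform $y$.
Repeat and take the majority.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:juntas}]
Let $\bbP$ be either class; both are closed under fixing variables. By
Lemma~\ref{lem:reconstruct} it suffices to give a reconstructor. Set
\[
K=\lceil C\log(1/\eps)\rceil,\qquad B=100K^2,\qquad R=\lceil(32K/\eps)\ln(100K)\rceil,
\]
where the constant $C$ is large enough that $10^5BR\le2^K$.
\begin{enumerate}
\item Assign each variable to one of $B$ blocks at random, and draw uniform points
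$u^1,\dots,u^R$. Let $h_{j,t}$ be $f$ with all variables outside block $j$ fixed according to
$u^t$. Test every $h_{j,t}$ with Lemma~\ref{lem:literal}. In each block where some $h_{j,t}$
passes, keep the first. It is close to a literal, whose variable we call \emph{named}. We can read
the named variables of any point.
\item Draw $R'=O((B\log B)/\eps)$ fresh uniform points, query $f$ on them, and read their named
variables. There are $2^{O(B\log B)}$ members of $\bbP$ that depend only on named variables. Let
$g$ be one that disagrees with $f$ on the fewest of these points.
\end{enumerate}
To evaluate $g$ at a point, read its named variables. Take $\delta=\mathrm{poly}(\eps)$ small
enough that all tests and reads are correct except with probability $1/100$. Then (R1) holds, and
(R2) holds because $g\in\bbP$.

There are $BR$ tests and at most $B(R'+2m)$ reads, for a total of $\wt O(1/\eps)$ queries. For the
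non-adaptive version, perform the reads through all $BR$ functions $h_{j,t}$ and discard the
unneeded ones afterwards. This costs $\wt O(1/\eps^2)$ queries.

It remains to prove (R3), so let $f\in\bbP$. Write $f$ with no repeated variable and truncate it
after $K$ literals. This gives $f'\in\bbP$ that depends on at most $K$ variables and is
$2^{-K}$-close to $f$. Define $h'_{j,t}$ from $f'$ in the same way as $h_{j,t}$. Call a variable
$i$ \emph{heavy} if its influence $\Pr_u[f'(u)\ne f'(u\oplus e_i)]$ is at least $\eps/(32K)$. Each
of the following fails with probability at most $1/100$:
\begin{itemize}
\item The variables of $f'$ lie in distinct blocks (by the choice of $B$).
\item Each heavy $i$ has $f'(u^t)\ne f'(u^t\oplus e_i)$ for some $t$ (by the choice of $R$).
\item Each $h_{j,t}$ is $\frac1{1000}$-close to $h'_{j,t}$ (by Markov's inequality and a union
bound, since their expected distance is at most $2^{-K}$).
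\end{itemize}
Suppose all three hold, and let $i$ be a heavy variable in block $j$. Some $h'_{j,t}$ is a literal,
so some $h_{j,t}$ passes. Every $h'_{j,t}$ depends only on variable $i$, so no $h_{j,t}$ is
$\frac1{100}$-close to a literal on another variable. Hence $i$ is named.

Now fix the non-heavy variables of $f'$ at random. In expectation this changes $f'$ on a fraction
of points no larger than the sum of their influences, which is at most $\eps/32$. So some
candidate in Step~2 is within $\eps/32+2^{-K}\le\eps/16$ of $f$. By a Chernoff bound and a union
bound, except with probability $1/100$, every candidate with true error $\eta$ has empirical error
within $\max(\eta,\eps)/100$ of $\eta$. Hence $g$ has error at most $\eps/16+\eps/50<\eps/8$.
\end{proof}

\section{Algorithmic Technique III: Rounding to a Grid}

\begin{proof}[Proof of Theorem~\ref{thm:intervals}]
Again we give a reconstructor. Let $B=\lceil16k/\eps\rceil$, $t_0=0$, $t_B=1$, and
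\[
t_j=\min\{t\in[0,1]:\cD^*([0,t])\ge j/B\}\qquad(0<j<B).
\]
Each open gap $(t_{j-1},t_j)$ has $\cD^*$-mass at most $1/B$, even if $\cD^*$ has atoms. Let
$f^\circ(x)=f(t_j)$, where $t_j$ is the largest grid point with $t_j\le x$. Call
$j\in\{0,\dots,B\}$ a \emph{rise} if $f(t_j)=1$ and either $j=0$ or $f(t_{j-1})=0$. If there are
$J$ rises, then $f^\circ$ is a union of $J$ disjoint intervals.

Inspecting $r$ random indices gives an unbiased estimate $\wh J$ with variance at most $(B+1)J/r$.
By Chebyshev's inequality, $r=O(1/\eps^3)$ ensures that, with probability at least $9/10$,
\[
|\wh J-J|\le(\eps/8)\max(J,k).
\]
Let $g=f^\circ$ if $\wh J\le(1+\eps/8)k$, and let $g=0$ otherwise. Each value of $f^\circ$ costs
one query, which does not depend on $\wh J$. So the procedure is non-adaptive and (R1) holds.

For (R2), the only case to check is $g=f^\circ$ and $J>k$. Then $(1-\eps/8)J\le(1+\eps/8)k$. Under
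any distribution, the $J-k$ lightest intervals of $g$ have total mass at most $1-k/J\le\eps/4$, and
we delete them.

For (R3), suppose $f$ is a union of $k$ intervals. Then $J\le k$, so $g=f^\circ$. Since $f$ changes
value at most $2k$ times, it differs from $f^\circ$ only inside at most $2k$ open gaps. Their total
$\cD^*$-mass is at most $2k/B\le\eps/8$.
\end{proof}

\section{Lower Bound for Testing Monotonicity}

\subsection{Parameters and Overview}

Let $C\ge1$ be a constant, fixed in Section~\ref{sec:far}, and put $\eps_0=1/C$. Set
\[
w=C\eps\sqrt n,\qquad p=e^{1-n/(2w)},\qquad N=\lfloor1/(2p)\rfloor,\qquad
L=\lceil e^{n/(200w)}\rceil .
\]
Then $n^{1/3}\le w\le\sqrt n\le n/w$ and $1/4\le Np\le1/2$. The \emph{middle layers} are
$M=\{x:\big||x|-n/2\big|\le w\}$. We will construct a random YES instance $(f,\cU)$ and a random NO
instance $(g,\cD)$ with the following properties.

\begin{lemma}\label{lem:yes}
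The function $f$ is always monotone.
\end{lemma}

\begin{lemma}\label{lem:no}
With probability at least $1/500$, the function $g$ is $\eps$-far from monotone under $\cD$.
\end{lemma}

\begin{lemma}\label{lem:indist}
For every deterministic non-adaptive algorithm with $s\le e^{n/(500w)}$ samples and
$q\le e^{w/500}$ queries, the probabilities of accepting $(f,\cU)$ and $(g,\cD)$ differ by $o(1)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Run a robust tester a constant number of times in parallel, and accept if most runs output
$\Accept$. With error probability at most $10^{-4}$, this accepts monotone functions under $\cU$
and does not accept $\eps$-far instances. By Lemmas~\ref{lem:yes} and~\ref{lem:no}, it
distinguishes YES from NO with advantage at least $10^{-3}$, and so does some fixing of its coins.
By Lemma~\ref{lem:indist}, it uses more than $e^{\sqrt n/(500C\eps)}$ samples or more than
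$e^{C\eps\sqrt n/500}$ queries.
\end{proof}

\subsection{The Construction}

\paragraph{Terms and cells.}
Draw independent \emph{terms} $T_1,\dots,T_N\subseteq[n]$, each containing every coordinate
independently with probability $1-e^{-1/w}$. A point \emph{satisfies} a term if it equals $1$ on
all coordinates of the term. So a point $u$ satisfies $T_\ell$ with probability $e^{-(n-|u|)/w}$.
For $u,v\in M$, at least $n/2-w+d(u,v)/2$ coordinates are $0$ in $u$ or in $v$. Hence, for
$u,v\in M$,
\begin{equation}\label{eq:terms}
e^{-2}p\le\Pr[u\text{ satisfies }T_\ell]\le p,\qquad
\Pr[u\text{ and }v\text{ satisfy }T_\ell]\le p\,e^{-d(u,v)/(2w)} .
\end{equation}
The \emph{cell} $C_\ell$ consists of the points of $M$ that satisfy $T_\ell$ and no other term.
Outside the cells, $f$ and $g$ agree. They equal $1$ above $M$ and at points of $M$ that satisfy
two or more terms, and they equal $0$ elsewhere.

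\paragraph{Planted pairs.}
Independently of the terms, draw independent pairs $(x_1,y_1),\dots,(x_L,y_L)$ as follows. The
point $x_i$ is uniform in $\zo^n$. Call it \emph{active} if $w/2\le\big||x_i|-n/2\big|\le w$. If it
is active, let $y_i$ be uniform among the points of weight $n-|x_i|$ that are comparable with
$x_i$. Otherwise let $y_i=x_i$.

Layers $j$ and $n-j$ have the same size, and the comparability graph between them is regular. So
$(x_i,y_i)$ and $(y_i,x_i)$ have the same distribution, and in particular $y_i$ is uniform.

Split each cell that contains planted points into \emph{regions}, by assigning each of its points
to the nearest planted point in that cell. Break ties lexicographically. A cell with no planted
point is a single region.

\paragraph{The two instances.}
\begin{itemize}
\item \textbf{YES:} $f$ equals an independent uniform bit $b_\ell$ on each cell $C_\ell$, and the
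distribution is $\cU$.
\item \textbf{NO:} $g$ equals an independent uniform bit on each region, and $\cD$ picks a uniform
entry of the list $x_1,y_1,\dots,x_L,y_L$.
\end{itemize}

\subsection{The YES Functions are Monotone}

\begin{proof}[Proof of Lemma~\ref{lem:yes}]
Let $u\preceq v$ with $f(u)=1$. If $v$ is above $M$, then $f(v)=1$. Otherwise both points are in
$M$, the point $u$ satisfies some term, and $v$ satisfies every term that $u$ does. So either $v$
satisfies two terms, or $u$ and $v$ lie in the same cell. In both cases $f(v)=1$.
\end{proof}

\subsection{The NO Functions are Far from Monotone}\label{sec:far}

\begin{proof}[Proof of Lemma~\ref{lem:no}]
Since $w\le\sqrt n$, each layer of $M$ has uniform measure $\Omega(1/\sqrt n)$. So $x_i$ is active
with probability $\mu=\Omega(w/\sqrt n)=\Omega(C\eps)$, with an absolute implied constant. Fix $C$
so that $\mu\ge2000\eps$. Since $\mu L\to\infty$, the number $X$ of active pairs is at least
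$\mu L/2$ with probability $1-o(1)$.

Condition on the pairs, and consider an active pair with ends $u\prec v$. Both ends lie in $C_\ell$
if $u$ satisfies $T_\ell$ and $v$ satisfies no other term. By \eqref{eq:terms}, they therefore
share a cell with probability at least $Ne^{-2}p(1-Np)\ge1/60$. In that case each lies in its own
region, so $g(u)=1$ and $g(v)=0$ with probability $1/4$.

Thus the number $V\le X$ of violating pairs has expectation at least $X/240$, and so $V\ge X/480$
with probability at least $1/480$. A monotone function differs from $g$ on at least one end of each
violating pair. So with probability at least $1/480-o(1)$, the distance from $g$ to monotonicity
under $\cD$ is at least $V/(2L)\ge\mu/1920>\eps$.
\end{proof}

\subsection{Indistinguishability}

\begin{proof}[Proof of Lemma~\ref{lem:indist}]
Except with probability $s^2/L$, the samples from $\cD$ come from $s$ different pairs. The pairs
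are i.i.d.\ and symmetric, and the regions do not depend on the order of the planted points. So at
a cost of $s^2/L$, we may assume that the samples in the NO case are $x_1,\dots,x_s$. These are
also valid samples in the YES case, because they are uniform and independent of $f$ and of each
other.

Fix the terms and the pairs, and reveal the random bits only as the algorithm needs them. The YES
run draws a new bit for each new cell it meets, and the NO run does so for each new region. Using
the same bits, the two runs are identical unless the YES run sees two points in different regions
of one cell. We bound the probability of this using three events in the YES run.
\begin{itemize}
\item[$E_1$:] Some term is satisfied by two planted points that lie in $M$ and come from different
pairs.
\item[$E_2$:] Some query $z$ shares a cell with some $x_i$, and $d(z,x_i)>n/32$.
\item[$E_3$:] Some query $z$ shares a cell with some active $x_i$, and
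$d(z,y_i)\le d(z,x_i)\le n/32$.
\end{itemize}
Suppose $E_1$ fails and the algorithm sees two regions of one cell. The planted points in that cell
are then exactly one active pair $x_i,y_i$, and some point $z$ seen by the algorithm is in the
region of $y_i$. The only possible sample in the cell is $x_i$, which is in its own region. So $z$
is a query with $d(z,y_i)\le d(z,x_i)$, and $E_2$ or $E_3$ holds.

\textbf{Collisions ($E_1$).} Planted points $u,v$ from different pairs are independent and uniform,
so
\[
\E\,e^{-d(u,v)/(2w)}=\Big(\frac{1+e^{-1/(2w)}}2\Big)^n\le\Big(1-\frac1{8w}\Big)^n\le e^{-n/(8w)} .
\]
By \eqref{eq:terms} and $Np\le1$, we get $\Pr[E_1]\le4L^2e^{-n/(8w)}$.

\textbf{Far queries ($E_2$).} Fix $i\in[L]$ and $\ell\in[N]$. Condition on the pairs, the bits
$b_1,\dots,b_N$, and all terms except $T_\ell$. If $x_i\in C_\ell$ and $E_1$ fails, then $x_i$
satisfies $T_\ell$ and no other $x_j\in M$ does. This determines the label of every sample. So on
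this event the queries form a set $Q_{i,\ell}$ that is fixed by the conditioning, because the
algorithm is non-adaptive.

For $E_2$ to occur with this $i$ and $\ell$, we need $x_i\in M$, and $T_\ell$ must be satisfied by
both $x_i$ and some $z\in Q_{i,\ell}\cap M$ with $d(z,x_i)>n/32$. We have not conditioned on
$T_\ell$, so by \eqref{eq:terms} this has probability at most $qp\,e^{-n/(64w)}$. Summing over $i$
and $\ell$ gives $\Pr[E_2\setminus E_1]\le Lq\,e^{-n/(64w)}$.

\textbf{Near queries ($E_3$).} Condition on the terms, the bits, and $x_1,\dots,x_L$. This fixes
the queries, and each $y_i$ keeps its distribution given $x_i$. When $E_1$ fails, a cell contains
$x_i$ for at most one $i$. So for each query $z$ there is at most one index $i$ to consider, with
$x_i$ active and $d(z,x_i)\le n/32$.

The point $y_i$ is obtained from $x_i$ by flipping a uniform set $A$ of
$a=\big|2|x_i|-n\big|\ge w$ coordinates, chosen among the at least $n/2$ coordinates where $x_i$
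takes its majority value. The query $z$ differs from $x_i$ on at most a $1/16$ fraction of those
coordinates. The inequality $d(z,y_i)\le d(z,x_i)$ requires it to differ on at least half of $A$,
which has probability at most $2^a16^{-a/2}\le2^{-w}$. Hence $\Pr[E_3\setminus E_1]\le q2^{-w}$.

Altogether, the acceptance probabilities differ by at most
\[
\frac{s^2}L+4L^2e^{-n/(8w)}+Lq\,e^{-n/(64w)}+q2^{-w}.
\]
Each summand is $o(1)$, since $L=\lceil e^{n/(200w)}\rceil$, $s\le e^{n/(500w)}$,
$q\le e^{w/500}$, and $n/w\ge w\ge n^{1/3}$.
\end{proof}

\end{document}
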